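# Matrix elements of arbitrary local operators in the superintegrable chiral Potts quantum chain and their Gaussian decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the matrix elements of every local operator of the superintegrable $\mathbb Z_N$-symmetric chiral Potts quantum chain between arbitrary Onsager sectors, up to constants independent of the coupling. Each local operator of definite charge has a level $\ell$; a product of $\ell$ spins has level $\ell$. Its matrix elements are linear combinations of factorized terms built from $\ell$ Vandermonde determinants. For $\ell=1$ this gives the formula of Iorgov, Shadura, Tykhyy, Pakuliak and von Gehlen, without their genericity assumption. From the general formula we obtain an explicit Gaussian bound on all matrix elements at large energy transfer $E$. For the spin operator the constant in this bound is exact. At every positive temperature and every coupling, the spectral measure of the spin autocorrelation function has the tail $\exp(-(1+o(1))E^2\mathsf K/2N^2\mathsf E)$, where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals.

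## 1 Introduction

The algebra with which Onsager solved the Ising model [1] also governs the superintegrable chiral Potts chain [2]. It splits the space of states into Onsager sectors, each with an Ising-like spectrum [3,4]. Baxter [5] found two relations between this algebra and a single spin, and conjectured their solution for the ground state sectors.

Iorgov, Shadura, Tykhyy, Pakuliak and von Gehlen [6] solved these relations for any two sectors. They obtained the matrix elements of one spin in factorized form, up to a scalar. Their proof of uniqueness assumes generic parameters, and they conjectured that the parameters of the chain are never exceptional. The ground state sectors were also treated in [7], and the scalars for $N=2$ were found in [8]. Separation of variables gives form factors for generic inhomogeneous chiral Potts models [9]. Two-spin expectation values of the superintegrable chain were studied in [10,11].

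In Theorem 1 we extend the result of [6] from one spin to all local operators, and to all values of the parameters. As in [6], the formula contains constants which the algebra does not fix. We do not compute them, but we show that the decay of the matrix elements with the energy transfer can be found without them. It is governed by

$$
\kappa=N^2\,\frac{\mathsf E}{\mathsf K},\qquad 
\mathsf E=\int_0^{\pi/2}\!\sqrt{\cos^2\phi+k'^2\sin^2\phi}\;d\phi,\qquad 
\mathsf K=\int_0^{\pi/2}\!\frac{d\phi}{\sqrt{\cos^2\phi+k'^2\sin^2\phi}},\tag{1}
$$

where $k'$ is the coupling. Theorem 2 is a Gaussian upper bound for every local operator, and Theorem 3 shows that it is exact for the spin.

For the Ising chain at infinite temperature the spin autocorrelation function is known from free fermions [12]. For interacting integrable chains, Gaussian decay has been observed numerically [13], as has the related square-root growth of Lanczos coefficients [14]. We know of no earlier determination of the constant for $N\ge3$.

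Two ideas come from elsewhere. Theorem 1 is proved by reducing it to a theorem of Castravet and Tevelev on Nagata invariants [15]. The relation of those invariants to the Verlinde formula is described in [16], and products of level-one conformal blocks appear in [17]. The recurrence of Section 4 is modelled on the vertex operator constructions of $\widehat{sl}_2$-modules [18].

Section 2 describes the chain and defines the level. Section 3 derives the factorized formula and the selection rules. The upper bound is proved in Section 4, and the spin operator is treated in Section 5. Section 6 summarizes the results. Two appendices contain an electrostatic problem and estimates for the ground state sectors.

## 2 The superintegrable chiral Potts quantum chain

### 2.1 The Hamiltonian

Let $\omega=e^{2\pi i/N}$. Let $Z_j,X_j$ be the unitary clock and shift operators at site $j$ of a periodic chain of length $L$, with $Z_jX_j=\omega X_jZ_j$. For $k'>0$ the Hamiltonian is $H=H_0+k'H_1$, where

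$$
H_0=-2\sum_{j=1}^L\sum_{n=1}^{N-1}\frac{Z_j^nZ_{j+1}^{-n}}{1-\omega^{-n}},\qquad 
H_1=-2\sum_{j=1}^L\sum_{n=1}^{N-1}\frac{X_j^n}{1-\omega^{-n}}.
$$

Write $Z_jZ_{j+1}^{-1}=\omega^{p_j}$ and $X_j=\omega^{q_j}$, where $p_j,q_j$ have the eigenvalues $0,\dots,N-1$. Then

$$
H_0=\sum_j(2p_j-N+1),\qquad H_1=\sum_j(2q_j-N+1).\tag{2}
$$

We use the notation

$$
a=1-k',\qquad b=1+k',\qquad \varepsilon(\theta)=\sqrt{1-2k'\cos\theta+k'^2}.
$$

### 2.2 Onsager sectors and eigenvectors

By a *sector* we mean a space $(\mathbb C^2)^{\otimes m}$ on which

$$
H_0=A-N\sum_{j=1}^m\sigma^z_j,\qquad 
H_1=B+N\sum_{j=1}^m(\cos\theta_j\,\sigma_j^z+\sin\theta_j\,\sigma_j^x),\tag{3}
$$

with real $A,B$ and $0<\theta_j<\pi$. The angles may coincide.

The space of states is an orthogonal sum of irreducible representations of the Onsager algebra. By the classification in [19], each of these is the subspace of a sector which is symmetric in the factors with equal angles. In the known solution of the chain the angles within a representation are distinct, but we do not need this fact. If necessary, we enlarge each representation to the whole sector and extend all operators other than $H_0,H_1$ by zero. By (2), we have $m\le L$ and $|A|,|B|\le NL$.

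An orthonormal eigenbasis of $H$ in a sector is labelled by $x_j=\pm\varepsilon(\theta_j)$:

$$
|x\rangle=\bigotimes_j\psi(\theta_j,x_j),\qquad 
\psi(\theta,x)=\frac1{\mathsf n(x)}\binom{x-1+k'\cos\theta}{k'\sin\theta},\qquad 
\mathsf n(x)=\sqrt{x(x-a)(b-x)}.\tag{4}
$$

The energy of $|x\rangle$ is $A+k'B+N\sum_jx_j$.

### 2.3 The level of a local operator

Put $D_iY=[H_i,Y]/2N$. An operator $Y$ has *type* $(\ell_0,\ell_1)$ and *level* $\ell=\ell_0+\ell_1$ if, for some real $\xi_0,\xi_1$,

$$
\prod_{n=0}^{\ell_0}(D_0-\xi_0-n)\,Y=0,\qquad \prod_{n=0}^{\ell_1}(D_1-\xi_1-n)\,Y=0.\tag{5}
$$

The operator $Z_j^r$, $1\le r<N$, commutes with $H_0$ and changes $q_j$ by $-r$ or $N-r$. It therefore has type $(0,1)$, with $\xi_0=0$ and $\xi_1=-r/N$. In this case (5) are Baxter's relations. The operator $X_j^r$ commutes with $H_1$ and changes $p_{j-1}+p_j$ by $0$ or $\pm N$, so it has type $(2,0)$.

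The $D_i$ are diagonalizable derivations, so types add under multiplication. Thus $Z_{j_1}^{r_1}\cdots Z_{j_\ell}^{r_\ell}$ has level $\ell$, whatever the distances between the sites. Every local operator of definite $\mathbb Z_N$-charge has a type independent of $L$, and every local operator is a sum of at most $N$ such operators. The adjoint $Y^\dagger$ has the same type as $Y$.

## 3 Factorized formula for the matrix elements of local operators

### 3.1 The formula

Let $\mathcal V$ and $\mathcal V'$ be sectors with the data $(A,B,\theta_1,\dots,\theta_m)$ and $(A',B',\theta_{m+1},\dots,\theta_\mu)$. For $|x\rangle\in\mathcal V$ and $|x'\rangle\in\mathcal V'$ put

$$
(y_1,\dots,y_\mu)=(x,-x'),\qquad y_+=a,\qquad y_-=b.
$$

For a subset $I$ of the ordered set $\{1,\dots,\mu,+,-\}$ let

$$
\Delta_I=k'^{\,-\lfloor|I|^2/4\rfloor}\prod_{i<j\in I}(y_i-y_j).
$$

For an operator satisfying (5) define

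$$
d_+=\frac{A-A'-B+B'}{2N}-\xi_0+\xi_1+\ell_1,\qquad 
d_-=\frac{A-A'+B-B'}{2N}-\xi_0-\xi_1.\tag{6}
$$

A family $\mathcal I$ of subsets is *admissible* if the following hold.

- It consists of $\ell$ *main sets* and any number of *twins*. A twin is a pair $\{i,j\}\subset\{1,\dots,\mu\}$ with $\theta_i=\theta_j$.
- Of the main sets, $\ell_0$ have even size, possibly zero, and $\ell_1$ have odd size.
- Each of $1,\dots,\mu$ lies in exactly one member of the family, and $\pm$ lies in exactly $d_\pm$ members.

**Theorem 1.** *Let $Y$ satisfy (5). For any two sectors there are constants $C_{\mathcal I}$, independent of $k'$ and of the eigenvectors, such that*

$$
\langle x|Y|x'\rangle=\prod_j\operatorname{sgn}x'_j\;\prod_{j=1}^\mu\frac{k'}{\mathsf n(y_j)}\;\sum_{\mathcal I\ \mathrm{admissible}}C_{\mathcal I}\prod_{I\in\mathcal I}\Delta_I.\tag{7}
$$

*Conversely, each term of (7) defines a map $\mathcal V'\to\mathcal V$ which satisfies (5).*

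### 3.2 Reformulation and proof

We first state the result of [15] in the form we need. Let $c_i$ be finitely many distinct numbers. Consider the polynomials in the variables $w_i$ and $w_\infty$ which

- are homogeneous of degree $p$,
- have degree at most $d_i$ in $w_i$ and at most $d_\infty$ in $w_\infty$,
- are invariant under $w_i\mapsto w_i+s+tc_i$, $w_\infty\mapsto w_\infty+t$ for all $s,t$.

Put $\bar w_i=w_i-c_iw_\infty$. Let $\varphi_I$ be the determinant whose columns are indexed by $i\in I$ and whose rows are the first $|I|$ terms of the sequence

$$
1,\quad \bar w_i,\quad c_i,\quad c_i\bar w_i,\quad c_i^2,\quad c_i^2\bar w_i,\ \dots\tag{8}
$$

**(CT)** *This space is spanned by the products of $\sum_id_i+d_\infty-2p$ determinants $\varphi_I$ in which each $i$ occurs $d_i$ times and exactly $d_\infty$ of the sets $I$ have even size.*

This is Theorem 1.1 of [15], with one point moved to infinity by a Möbius transformation. That theorem is stated for general points, and Theorem 1.2 of [15] gives it for all distinct points. Indeed, the invariants form the Cox ring of $\mathbb P^n$ blown up at $n+3$ points [16, Section 2]. For distinct $c_i$ these points are in linearly general position, so they lie on a rational normal curve. Theorem 1.2 then provides generators which are unique up to scalars in their multidegrees, and these are the non-zero determinants $\varphi_I$. Small $n$ is covered by adding points with $d_i=0$.

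**Proof of Theorem 1.** Let $\Theta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Encode the block of $Y$ in the multilinear form

$$
f(v_1,\dots,v_\mu)=(v_1\otimes\dots\otimes v_m)^t\;Y\,(\Theta v_{m+1}\otimes\dots\otimes\Theta v_\mu).
$$

A traceless matrix $T$ satisfies $T^t\Theta=-\Theta T$. Suppose that an operator acts on each sector as $\sum_jT(\theta_j)^t$, with $T(\theta)$ traceless. Its commutator with $Y$ then corresponds to

$$
f\mapsto\sum_{j=1}^\mu f(\dots,T(\theta_j)v_j,\dots).\tag{9}
$$

Put $c_j=\cos\theta_j$ and $v_j=(w_j,\sin\theta_j)^t$. Then $f$ is a polynomial of degree at most one in each $w_j$, and it does not depend on $k'$. From (4) we get $\Theta\psi(\theta,-x)=\operatorname{sgn}(x)\,\psi(\theta,x)$. Hence $\langle x|Y|x'\rangle$ is the prefactor in (7) times the value of $f$ at

$$
w_j=c_j+(y_j-1)/k'.\tag{10}
$$

*Distinct angles.* By (3) and (9), a monomial of degree $n$ is an eigenvector of $D_0$ with the eigenvalue $(A-A')/2N+\mu/2-n$.

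At $w_j=c_j\pm1$, the vector $v_j$ is an eigenvector of $\cos\theta_j\,\sigma^z+\sin\theta_j\,\sigma^x$ with the eigenvalue $\pm1$. Therefore

$$
\prod_{j\in J}(w_j-c_j+1)\prod_{j\notin J}(w_j-c_j-1)
$$

is an eigenvector of $D_1$ with the eigenvalue $(B-B')/2N+|J|-\mu/2$. Put

$$
p=\frac\mu2+\frac{A-A'}{2N}-\xi_0,\qquad q=\frac\mu2-\frac{B-B'}{2N}+\xi_1.
$$

Then $d_-=p-q$ and $d_+=p+q+\ell_1-\mu$. If $p,q$ are not both integers, then $f=0$ and no family is admissible. Otherwise (5) is equivalent to three conditions:

1. The monomials of $f$ have degrees between $p-\ell_0$ and $p$.
2. At the point $w_j=c_j-1$, $f$ vanishes to order at least $q=p-d_-$.
3. At the point $w_j=c_j+1$, $f$ vanishes to order at least $\mu-q-\ell_1=p-d_+$.

Introduce three more variables $w_+,w_-,w_\infty$, put $c_\pm=\pm1$, and define

$$
\varphi=z^pf(\tilde w/z),\qquad 
\tilde w_j=w_j-\frac{1+c_j}2\,w_+-\frac{1-c_j}2\,w_-,\qquad 
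z=w_\infty-\frac{w_+-w_-}2.
$$

This is the unique invariant homogeneous polynomial of degree $p$ which equals $f$ at $w_\pm=0$, $w_\infty=1$.

Varying $w_\infty$, $w_-$ or $w_+$ moves $(\tilde w,z)$ in the direction $(0,1)$, $(c-1,1)$ or $(c+1,1)$, respectively. The degree of a form of degree $p$ along a direction is $p$ minus its order of vanishing at the corresponding point. So the three conditions say that $\varphi$ has degree at most $\ell_0$, $d_-$, $d_+$ in $w_\infty$, $w_-$, $w_+$.

We apply (CT) with $d_j=1$ and $d_\infty=\ell_0$. The number of factors is $\mu+d_++d_-+\ell_0-2p=\ell$. Thus the solutions are exactly the linear combinations of the products $\prod_{I\in\mathcal I}\varphi_I$ with admissible $\mathcal I$.

It remains to evaluate $\varphi_I$ at (10), with $w_\pm=0$ and $w_\infty=1$. For every index, including $\pm$, we have

$$
\bar w_i=\frac{y_i-1}{k'},\qquad c_i=\frac{1+k'^2-y_i^2}{2k'}.
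$$

The rows (8) are therefore polynomials in $y_i$ of degrees $0,1,2,\dots$. The leading coefficient in degree $n$ is a numerical multiple of $k'^{\,-\lceil n/2\rceil}$. Hence $\varphi_I$ is a non-zero numerical multiple of $\Delta_I$, which proves (7).

*Coinciding angles.* Decompose each group of factors with a common angle under its diagonal $sl_2$. The summands can be chosen in the form

$$
\prod_{\text{twins}}(w_i-w_j)\times(\text{symmetric multi-affine polynomials in the remaining }d\text{ variables}).
$$

By (9), $D_0$ and $D_1$ preserve each summand, and the twin factors are $sl_2$-invariant.

Setting the $d$ variables equal identifies the second factor with the polynomials of degree at most $d$ in one variable. The argument above applies to these polynomials, with $d_i=d$ and with $\mu$ replaced by $\sum d_i$. The numbers (6) do not change. To return to the original variables, give each of the $d$ occurrences of the index its own variable and symmetrize. At (10) a twin factor becomes $\Delta_{\{i,j\}}$. This proves (7).

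The converse follows from the case of distinct angles by continuity, together with the invariance of the twin factors. $\square$

### 3.3 Application: selection rules and the number of solutions

By Theorem 1, the block of $Y$ vanishes unless

$$
d_+,d_-\in\{0,1,\dots,\ell\},\qquad \mu+d_++d_-\equiv\ell_1\pmod 2.\tag{11}
$$

For one spin, $d_-=\sigma$ and $d_+=1-\tau$ in the notation of [6], and (11) gives the four cases found there.

**Corollary.** *Assume (11) and $\ell\ge1$.*

*(a) If all angles are distinct, the space of solutions of (5) has dimension*

$$
\frac2{\ell+2}\sum_{n=1}^{\ell+1}(2\cos\phi_n)^\mu\,\frac{\sin((d_++1)\phi_n)\,\sin((d_-+1)\phi_n)\,\sin((\ell_1+1)\phi_n)}{\sin\phi_n},\qquad \phi_n=\frac{\pi n}{\ell+2}.
$$

*(b) If $\ell=1$ and the angles have multiplicities $\nu_1,\nu_2,\dots$, the dimension is $\prod_i\mathrm{Cat}_{\lceil\nu_i/2\rceil}$, a product of Catalan numbers. It equals one if and only if no three angles coincide.*

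*(c) Between any two irreducible representations in the chain, Baxter's relations determine the spin matrix elements up to one scalar.*

**Proof.** (a) Move all the points $c_j,c_\pm,\infty$ to finite positions $z_i$. The space in (CT) then consists of the vectors of weight $\ell$ in $\bigotimes_i\mathrm{Sym}^{d_i}\mathbb C^2$ which are killed by $\sum e_i$ and $\sum z_ie_i$, where $e_i$ are the raising operators. For distinct points this is the space of level-$\ell$ conformal blocks with the weights $1^\mu,d_+,d_-,\ell_0,\ell$, whose dimension is given by the Verlinde formula [20]. The last two weights fuse to $\ell_1$.

(b) At level one, (CT) allows only the summands in which every $d\le1$. Each of them contributes one determinant. The multiplicity of $\mathrm{Sym}^{\nu\bmod2}\mathbb C^2$ in $(\mathbb C^2)^{\otimes\nu}$ is $\mathrm{Cat}_{\lceil\nu/2\rceil}$.

(c) Each angle now carries a tensor product of two irreducible $sl_2$-modules. Such a product has at most one summand with $d\le1$. $\square$

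Part (c) proves the conjecture of [6, Section 3.3] that the parameters of the chain are not exceptional. By part (a), the $2^\mu$ matrix elements at all couplings depend on only $O\big((2\cos\frac\pi{\ell+2})^\mu\big)$ constants. For two spins this number is $O(2^{\mu/2})$.

## 4 Matrix elements at large energy transfer

### 4.1 The Gaussian bound

Let $Y$ be a fixed operator on $R$ consecutive sites, and let $L\ge R+2$. Write $Y_\tau=e^{\tau H}Ye^{-\tau H}$ and $\mathrm{ad}_HY=[H,Y]$. All norms are operator norms.

**Theorem 2.** *Let $Y$ have level $\ell\ge1$. For every $k'>0$,*

$$
\sup_L\|\mathrm{ad}_H^nY\|\le\Big(\frac{(2\ell\kappa+o(1))\,n}{e}\Big)^{n/2},\qquad 
\sup_L\|Y_\tau\|\le e^{(\ell\kappa+o(1))\tau^2}\tag{12}
$$

*as $n\to\infty$ and $\tau\to\pm\infty$. Consequently, the matrix elements of $Y$ between normalized eigenvectors whose energies differ by at least $E$ are at most $\exp(-(1+o(1))E^2/4\ell\kappa)$ in modulus, uniformly in $L$.*

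The proof replaces the factors $e^{ty_j}$ produced by the evolution with rational functions of $y_j$. Theorem 1 allows these to be generated by a small number of commutators.

Until the last step of the proof we assume $k'\ne1$. Put

$$
\Sigma=[\,|a|,b\,],\qquad \mathcal D=\{\operatorname{Re}u>0\}\setminus\Sigma.
$$

The constants $C$ may depend on $N$, $k'$, $Y$ and a compact set $\mathcal K\subset\mathcal D$, but not on $L$.

### 4.2 A recurrence relation

The *symbol* of an operator is the collection of its matrix elements divided by the prefactor in (7). We need two operations on symbols.

First, let $\eta$ be an odd function on $\Sigma\cup(-\Sigma)$. By (6), multiplying the symbol by

$$
\sum_{j=1}^\mu\eta(y_j)+d_+\eta(a)+d_-\eta(b)\tag{13}
$$

corresponds to the map $Y\mapsto[Q_\eta,Y]+c_\eta Y$. Here $c_\eta$ is a number and

$$
Q_\eta|x\rangle=\Big(\sum_j\eta(x_j)+\eta(a)\frac{A-B}{2N}+\eta(b)\frac{A+B}{2N}\Big)|x\rangle.
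$$

We have $\|Q_\eta\|\le CL\sup|\eta|$ and $|c_\eta|\le C\sup|\eta|$. For real $\eta$, $Q_\eta$ is Hermitian and $c_\eta$ is real. For $\eta(y)=Ny$ we get $Q_\eta=H$.

Second, let $s_j$ reverse the sign of $y_j$. For $u\in\mathcal K$ put

$$
\mathcal J_u=\sum_{j=1}^\mu2y_j\chi(y_j)\,s_j,\qquad \chi(t)=\frac{(t-a)(t-b)}{t^2(t-u)}.
$$

This is the commutator (9) for the traceless matrix defined by

$$
T(\theta)\psi(\theta,y)=2y\chi(y)\,\frac{\mathsf n(-y)}{\mathsf n(y)}\,\psi(\theta,-y).
$$

The coefficient has modulus $2|(y^2-a^2)(y^2-b^2)|^{1/2}/|y(y-u)|$, which is bounded uniformly in $\theta$. So $\mathcal J_u$ increases the norm of an operator by a factor of at most $CL$.

For a finite list $U$ of points of $\mathcal D$ put

$$
\Gamma(U)=\prod_{\{u,v\}\subset U}\Big(\frac{u-v}{u+v}\Big)^2,\qquad 
R_I(t)=\prod_{i\in I}\frac{y_i+t}{y_i-t},\qquad 
W_I(U)=\Gamma(U)\,\Delta_I\prod_{u\in U}R_I(u).
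$$

Let $Y[U]$ be the operator with the symbol

$$
W(U)=\sum_{\mathcal I}C_{\mathcal I}\prod_{\text{twins }I}\Delta_I\sum_{U=U_1\sqcup\dots\sqcup U_\ell}\ \prod_{s=1}^\ell W_{I_s}(U_s),\tag{14}
$$

where $I_1,\dots,I_\ell$ are the main sets of $\mathcal I$. By Theorem 1, $Y[\emptyset]=Y$.

**Lemma 1.** *If $U$ consists of $n\ge1$ points of $\mathcal K$, not necessarily distinct, then $\|Y[U]\|\le(CLn^5)^n\|Y\|$.*

**Proof.** Suppose first that $u$ and the points of $U$ are distinct. Put

$$
q_U(t)=\prod_{v\in U}\Big(\frac{t-v}{t+v}\Big)^2,\qquad h(t)=t^2\chi(t),\qquad h_v(t)=(t-v)^2\chi(t).
$$

For a main set $I$, treat the $y_j$ with $j\ne\pm$ as indeterminates. For such $j\in I$,

$$
2y_j\chi(y_j)\,\frac{s_jW_I(U)}{W_I(U)}
=2y_j\chi(y_j)\,q_U(y_j)\prod_{i\in I\setminus j}\frac{y_i+y_j}{y_i-y_j}
=-\operatorname*{Res}_{t=y_j}\ \chi R_Iq_U.
$$

The function $\chi R_Iq_U$ has no pole at $y_\pm$, because $\chi$ vanishes there. The sum over $j$ therefore equals the sum of its residues at $u$, $\infty$, $0$ and the points $-v$, $v\in U$.

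We use $R_I(-v)=1/R_I(v)$ and $q_{U\setminus v}(-v)=1/q_{U\setminus v}(v)$. Multiplied by $W_I(U)$, the residues are

$$
\begin{array}{ll}
t=u:& u^{-2}(u-a)(u-b)\,W_I(U\cup u),\\[2pt]
t=\infty:& -(-1)^{|I|}\,W_I(U),\\[2pt]
t=0:& \big(h'(0)+h(0)\Lambda_{I,U}(0)\big)\,W_I(U),\\[2pt]
t=-v:& \big(h_v'(-v)+h_v(-v)\Lambda_{I,U\setminus v}(v)\big)\,W_I(U\setminus v).
\end{array}
$$

Here $\Lambda_{I,U}$ is the logarithmic derivative of $R_Iq_U$:

$$
\Lambda_{I,U}(t)=\sum_{i\in I}\frac{2y_i}{y_i^2-t^2}+\sum_{v\in U}\frac{4v}{t^2-v^2}.
$$

For a twin we have $y_i=\pm y_j$. The two corresponding terms of $\mathcal J_u$ cancel on $y_i-y_j$. Also $(\eta(y_i)+\eta(y_j))(y_i-y_j)=0$ for every odd $\eta$.

Now apply $\mathcal J_u$ to (14) and add the contributions of the main sets. The functions $\Lambda_{I_s,U_s}$ add up to

$$
\Lambda_U(t)=\sum_{j=1}^\mu\frac{2y_j}{y_j^2-t^2}+\frac{2ad_+}{a^2-t^2}+\frac{2bd_-}{b^2-t^2}+\sum_{v\in U}\frac{4v}{t^2-v^2},
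$$

which depends neither on the family nor on the partition of $U$. We obtain the closed recurrence

$$
\begin{aligned}
\frac{(u-a)(u-b)}{u^2}\,W(U\cup u)={}&\big(\mathcal J_u+\ell_0-\ell_1-\ell h'(0)-h(0)\Lambda_U(0)\big)W(U)\\
&-\sum_{v\in U}\big(\ell h_v'(-v)+h_v(-v)\Lambda_{U\setminus v}(v)\big)W(U\setminus v).
\end{aligned}\tag{15}
$$

The first three terms of $\Lambda_U$ have the form (13). If $n$ points have mutual distances at least $\delta$, where $\delta\le1$, then (15) and induction give

$$
\|Y[U]\|\le(CLn^2/\delta)^n\|Y\|.\tag{16}
$$

For arbitrary points $u_1,\dots,u_n$ put $u_l(\zeta)=u_l+\zeta\epsilon l/n$, $|\zeta|\le1$. Here $\epsilon\le1$ is fixed so that the closed $\epsilon$-neighbourhood of $\mathcal K$ lies in $\mathcal D$. The operator $Y[U(\zeta)]$ is holomorphic in $\zeta$.

Two of the points coincide for at most $n(n-1)/2$ values of $\zeta$. Choose a radius in $(0,1)$ which differs by at least $n^{-2}$ from the moduli of all these values. On the circle of this radius, (16) holds with $\delta=\epsilon n^{-3}$. The maximum principle gives the bound at $\zeta=0$. $\square$

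### 4.3 Proof of Theorem 2

Write $\mathcal E=\mathsf E/\mathsf K$. The following lemma is proved in Appendix A.

**Lemma 2.** *Let $k'\neq1$ and $\epsilon>0$. There are a compact set $\mathcal K\subset\mathcal D$ and a number $c>0$ with the following property. For every $M$ there are points $u_1,\dots,u_M\in\mathcal K$ such that, with $t=cM$ and $g(y)=\prod_l(y+u_l)/(y-u_l)$,*

$$
\log|g(y)|=ty+O(1/M)\ \text{ uniformly on }\Sigma,\qquad 
-\log|\Gamma(u_1,\dots,u_M)|\le(1+\epsilon)\,\mathcal E\,t^2+o(t^2).
$$

Let $U$ contain each of these points $\ell$ times. Since $\Gamma$ vanishes when two points coincide, a partition contributes to (14) only if every $U_s$ contains one copy of each point. Moreover $g(-y)=1/g(y)$, so a twin factor is unchanged when multiplied by $g(y_i)g(y_j)$. Hence

$$
W(U)=(\ell!)^M\,\Gamma(u_1,\dots,u_M)^\ell\;g(a)^{d_+}g(b)^{d_-}\prod_{j=1}^\mu g(y_j)\;W(\emptyset).
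$$

Write $g(y)=\exp(ty+\eta(y)+i\vartheta(y))$ with real odd functions $\eta,\vartheta$ and $\eta=O(1/M)$. We apply the exponentiated form of (13) to each of the three terms.

- The term $ty$ turns $Y$ into $e^{O(t)}Y_\tau$, with $\tau=t/N$.
- The term $i\vartheta$ does not change the norm.
- The term $\eta$ changes the norm by a factor $e^{O(L/M)}$.

For $L=O(\tau^2)$, Lemmas 1 and 2 now give

$$
\log\|Y_\tau\|\le(1+\epsilon)\,\ell\kappa\tau^2+o(\tau^2).\tag{17}
$$

The same argument for $Y^\dagger$ gives (17) for $Y_{-\tau}$. The norm of $Y_z$ depends only on $\operatorname{Re}z$. By the three lines theorem, the bound therefore holds for all $Y_z$ with $|z|\le\tau$.

The norm of $\mathrm{ad}_H^nY$ does not depend on $L$ once $L\ge R+2n$, so we may assume $L\le R+2n$. Choose $M$ so that $\tau=\sqrt{n/2\ell\kappa}+O(1)$. Cauchy's inequality gives

$$
\sup_L\|\mathrm{ad}_H^nY\|\le n!\,\tau^{-n}\,e^{(1+\epsilon)n/2+o(n)}.
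$$

Since $\epsilon$ is arbitrary, Stirling's formula gives the first bound in (12) for $k'\ne1$.

To reach $k'=1$, fix $\kappa_1>\kappa(1)$ and a closed interval around $1$ on which $\kappa<\kappa_1$. Consider the set of $k'$ in this interval for which

$$
\sup_L\|\mathrm{ad}_H^nY\|\le(2\ell\kappa_1n/e)^{n/2}.
$$

Every $k'\ne1$ belongs to this set for large $n$, so its relative measure is $1-\delta_n$ with $\delta_n\to0$. The matrix elements of $\mathrm{ad}_H^nY$ between fixed unit vectors are polynomials of degree at most $n$ in $k'$. By the Remez inequality [21], the same bound holds on the whole interval up to a factor $e^{Cn\sqrt{\delta_n}}=e^{o(n)}$. This proves the first bound at $k'=1$.

Summing the Taylor series of $Y_\tau$ gives the second bound in (12). A matrix element with energy difference at least $E$ is bounded by $e^{-\tau E}\max\|Y_{\pm\tau}\|$. The choice $\tau=E/2\ell\kappa$ completes the proof. $\square$

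## 5 The spin operator in the thermodynamic limit

Let $S=Z_1^r$ with $1\le r<N$. By (12), the Taylor series defines $S_z$ in the infinite chain for every complex $z$. Let $\langle\cdot\rangle_\beta$ be a limit, as $L\to\infty$, of the Gibbs states at inverse temperature $0\le\beta<\infty$. The spectral measure $\nu_\beta$ of the spin is defined by

$$
\langle S^\dagger S_{it}\rangle_\beta=\int e^{itE}\,d\nu_\beta(E).
$$

It is the limit of the thermal sum of squared spin matrix elements over all pairs of sectors.

**Theorem 3.** *Let $N\ge2$, $1\le r<N$ and $k'>0$, and let $\kappa$ be given by (1).*

*(a) Let $\mathcal M(E)$ be the supremum of $|\langle\psi|S|\psi'\rangle|$ over all $L$ and all normalized eigenvectors whose energies differ by at least $E$. Then $\log\mathcal M(E)\sim-E^2/4\kappa$ as $E\to\infty$.*

*(b) In the infinite chain, $\log\|S_\tau\|\sim\kappa\tau^2$ as $\tau\to\pm\infty$.*

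*(c) For every $0\le\beta<\infty$,*

$$
\lim_{E\to\infty}\frac{\log\nu_\beta([E,\infty))}{E^2}
=\lim_{E\to\infty}\frac{\log\nu_\beta((-\infty,-E])}{E^2}
=-\frac{\mathsf K}{2N^2\,\mathsf E}.
$$

The lower bounds rest on the following lemma, proved in Appendix B.

**Lemma 3.** *There are numbers $\mathcal E'$ arbitrarily close to $\mathcal E$ with the following property. For all large $t$, a chain of length $L=t^3+O(1)$ has normalized eigenvectors $\psi,\psi'$ such that*

$$
E_{\psi'}-E_\psi=2N\mathcal E't+O(1),\qquad |\langle\psi|S|\psi'\rangle|\ge e^{-\mathcal E't^2-o(t^2)}.
$$

**Proof of Theorem 3.** Part (a) follows from Theorem 2 with $\ell=1$ and Lemma 3.

(b) The upper bound is (12). With $\tau=t/N$, Lemma 3 gives

$$
\|S_{-\tau}\|\ge e^{N^2\mathcal E'\tau^2-o(\tau^2)}
$$

in a chain of length $L=t^3+O(1)$. The Taylor series of $S_{-\tau}$ in this chain and in the infinite chain agree up to order $(L-1)/2$. By (12), the $n$-th term of either series has norm at most $(C\tau^2/n)^{n/2}$. Both remainders therefore tend to zero. This proves (b) for $\tau\to-\infty$. The same argument for $S^\dagger=Z_1^{N-r}$ gives the other sign.

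(c) The state is invariant under the dynamics, so

$$
\int e^{2\tau E}\,d\nu_\beta(E)=\langle S_\tau^\dagger S_\tau\rangle_\beta\le\|S_\tau\|^2.\tag{18}
$$

We prove the reverse inequality up to a factor $e^{o(\tau^2)}$.

Let $\Pi$ be the normalized partial trace onto the sites within distance $R=\lceil\tau^2/\sqrt{\log|\tau|}\,\rceil$ of site $1$, and put $F(z)=S_z-\Pi S_z$. For real $s$, the Lieb–Robinson bound [22], averaged over the unitaries on the other sites, gives

$$
\|F(is)\|\le C\sum_{n\ge R}\frac{(C|s|)^n}{n!}.
$$

For $|s|\le2|\tau|$ this is at most $(C|\tau|/R)^R$, with a new constant. By (12), $\|F(z)\|\le e^{C\tau^2}$ for $|z|\le2|\tau|$.

Apply the two-constants theorem to the half-disc of radius $2|\tau|$ which contains $\tau$ and has its diameter on the imaginary axis. With an absolute constant $c>0$,

$$
\log\|F(\tau)\|\le-cR\log\frac{R}{C|\tau|}+C\tau^2\longrightarrow-\infty.
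$$

Thus $S_\tau$ differs by $o(1)$ from an operator on $2R+1=o(\tau^2)$ sites.

The reduced density matrix of these sites is at least $e^{-CR}$, where $C$ now depends on $\beta$. To see this, let $P$ project onto any unit vector of these sites, and let $H_{\rm out}$ be the Hamiltonian of the remaining sites of a finite chain. Then $\|H-H_{\rm out}\|\le CR$. Jensen's inequality in an eigenbasis of $H_{\rm out}$ and the min-max principle give

$$
\operatorname{Tr}Pe^{-\beta H}\ge e^{-\beta CR}\operatorname{Tr}_{\rm out}e^{-\beta H_{\rm out}},\qquad 
\operatorname{Tr}e^{-\beta H}\le N^{2R+1}e^{\beta CR}\operatorname{Tr}_{\rm out}e^{-\beta H_{\rm out}}.
$$

It follows that $\langle S_\tau^\dagger S_\tau\rangle_\beta^{1/2}\ge e^{-CR}(\|S_\tau\|-1)-1$ for large $|\tau|$. With (b) and (18) we obtain

$$
\log\int e^{sE}\,d\nu_\beta(E)\sim\frac{\kappa s^2}2,\qquad s\to\pm\infty.
$$

By the Gärtner–Ellis theorem [23], $E/s$ satisfies a large deviation principle with speed $s^2$ and rate function $x^2/2\kappa$. This is (c). $\square$

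**Remark.** For $N=2$, $k'=1$ and $\beta=0$ the autocorrelation function is $e^{-2t^2}$ [12]. Its spectral measure is Gaussian with variance $4$, in agreement with (1).

## 6 Conclusions

Baxter's two relations are the level-one case of relations satisfied by every local operator of definite charge. We have solved these relations for all levels and all pairs of Onsager sectors. The solution (7) is a sum of factorized terms, with explicit dependence on the coupling and on the eigenvectors. It gives the selection rules (11) and makes the one-spin formula of [6] unconditional.

The constants in (7) require information beyond the relations (5). The recurrence (15) does not contain them, which is why it controls all sectors at once. For the spin operator it leads to the exact Gaussian tail of the spectral measure. The variance $N^2\mathsf E/\mathsf K$ of this tail depends neither on $r$ nor on the temperature.

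For $\ell\ge2$, Theorem 2 is only an upper bound. We have not determined which operators attain it.

## Appendix A. The electrostatic problem and the proof of Lemma 2

Let $G(u,v)=\log|(u+\bar v)/(u-v)|$ be the Green function of the right half-plane, and write $G\rho(u)=\int G(u,v)\,d\rho(v)$. For $a\ne0$ define $\gamma\in(0,a^2)$ by

$$
\int_0^{|a|}\frac{(x^2-\gamma)\,dx}{\sqrt{(a^2-x^2)(b^2-x^2)}}=0.
$$

For $a=0$ put $\gamma=0$. Consider the positive measure

$$
d\rho(x)=\frac{(x^2-\gamma)\,dx}{\pi\sqrt{(x^2-a^2)(b^2-x^2)}},\qquad x\in\Sigma.
$$

We claim that, for every $k'>0$,

$$
G\rho(x)=x\ \text{ on }\Sigma,\qquad \int x\,d\rho=\mathcal E.\tag{19}
$$

Taking $x^2$ as the integration variable, we find

$$
\frac d{du}\int\log\frac{x+u}{x-u}\,d\rho(x)=\int\frac{2x\,d\rho(x)}{x^2-u^2}=1-\frac{u^2-\gamma}{\sqrt{(u^2-a^2)(u^2-b^2)}},
$$

where the root behaves as $u^2$ at infinity. Integrate from $0$ along the upper side of the real axis. The last term integrates to zero over $[0,|a|]$ and is imaginary on $\Sigma$. This gives the first identity in (19).

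The same substitution gives $\int x\,d\rho=(a^2+b^2)/4-\gamma/2$. Let $K_1,E_1$ be the complete elliptic integrals of modulus $|a|/b$. Then $\gamma=b^2(1-E_1/K_1)$, so

$$
\int x\,d\rho=\frac{b^2E_1}{2K_1}-k'.
$$

Landen's transformation, $\mathsf K=2K_1/b$ and $\mathsf E=bE_1-k'\mathsf K$, gives the second identity.

Now let $k'\ne1$. Choose a filled ellipse $D$ with foci $|a|,b$ in the right half-plane, so thin that $\operatorname{Re}u\le(1+\epsilon)G\rho(u)$ on $D$. Let $V$ equal $\operatorname{Re}u$ on $D$. In the rest of the half-plane, let $V$ be the bounded harmonic function with the same values on $\partial D$ and with zero values on the imaginary axis.

Outside $D$, the function $\operatorname{Re}u-V$ is positive and harmonic, and it vanishes on $\partial D$. By Hopf's lemma its normal derivative on $\partial D$ is positive. Hence $V=G\rho_D$, where $\rho_D$ has a smooth positive density on $\partial D$ and is symmetric under complex conjugation. By (19) and the symmetry of $G$,

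$$
\iint G\,d\rho_D\,d\rho_D=\int\operatorname{Re}u\,d\rho_D\le(1+\epsilon)\int G\rho\,d\rho_D=(1+\epsilon)\int V\,d\rho=(1+\epsilon)\,\mathcal E.\tag{20}
$$

Take $\mathcal K=\partial D$ and $t=M/\rho_D(\partial D)$. Let $u_1,\dots,u_M$ divide $\partial D$ into arcs of equal $\rho_D$-mass. The trapezoidal rule for smooth periodic functions gives, uniformly for $y\in\Sigma$,

$$
\log|g(y)|=\sum_lG(y,u_l)=t\,G\rho_D(y)+O(1/M)=ty+O(1/M).
$$

Finally,

$$
-t^{-2}\log|\Gamma|=t^{-2}\sum_{l\ne l'}\log\left|\frac{u_l+u_{l'}}{u_l-u_{l'}}\right|
$$

is a Riemann sum. It converges because the spacings are of order $1/M$ and the singularity is logarithmic. By the conjugation symmetry of $\rho_D$, its limit is the left side of (20). This proves Lemma 2. $\square$

## Appendix B. Proof of Lemma 3

**The two sectors.** Take $L\equiv1\pmod N$ with $L=t^3+O(1)$. Consider the ground state sectors of charges $0$ and $r$, that is, the sectors generated by the ground states of $H_0$. We recall their data from [3,4] and [6, Section 3.5 and Appendix B].

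Both sectors have $m=(N-1)(L-1)/N$, and $A'=A$, $B'=B+2r$. Define the polynomials $\Psi_P$ by

$$
(1+z+\dots+z^{N-1})^L=\sum_{P=0}^{N-1}z^P\,\Psi_P(z^N).
$$

In the sector of charge $P$, the numbers $-\tan^2(\theta_j/2)$ are the zeros of $\Psi_P$. These zeros are negative, and for different $P$ they interlace strictly [24, Section 3]. The values $\varepsilon_j$ and $\varepsilon_j'$ of $\varepsilon(\theta)$ in the two sectors satisfy

$$
|a|<\varepsilon_1<\varepsilon_1'<\varepsilon_2<\dots<\varepsilon_m<\varepsilon_m'<b.\tag{21}
$$

Fix a compact interval $\Sigma'$ in the interior of $\Sigma$. We have

$$
N\,\Psi_P(z^N)=z^{-P}(1-z^N)^L\sum_{n=0}^{N-1}\omega^{Pn}(1-\omega^{-n}z)^{-L}.
$$

Put $z=se^{i\pi/N}$, with $s$ in a compact subset of $(0,\infty)$. The terms $n=0,1$ dominate exponentially. Up to a non-vanishing factor, $\Psi_P(-s^N)$ therefore equals

$$
\cos\big(L\phi(s)-\pi P/N\big)+O(e^{-cL}),\qquad \phi(s)=-\arg(1-se^{i\pi/N}),\qquad \phi'>0.
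$$

It follows that every point of $\Sigma'$ is within $C/L$ of some $\varepsilon'_j\in\Sigma'$. It also follows that every $\varepsilon'_j\in\Sigma'$ is at distance at least $c/L$ from all the $\varepsilon_i$.

**The lowest states.** For these sectors $d_+=1$ and $d_-=0$, so (7) has a single term. Its constant is fixed by the limit $k'\to0$, where the matrix element between the lowest states has modulus one. For all $k'>0$, the modulus $M_0$ of this matrix element is then given by the formula of [6, Section 5]:

$$
M_0^2=\prod_{i=1}^m\frac{(\varepsilon_i+a)(\varepsilon_i'+b)}{(\varepsilon_i+b)(\varepsilon_i'+a)}\ \prod_{i,j=1}^m\frac{(\varepsilon_i+\varepsilon_j')^2}{(\varepsilon_i+\varepsilon_j)(\varepsilon_i'+\varepsilon_j')}.
$$

By Frullani's integral, the logarithm of the double product is

$$
\int_0^\infty\Big(\sum_i\big(e^{-s\varepsilon_i}-e^{-s\varepsilon_i'}\big)\Big)^2\frac{ds}s\ \ge0.
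$$

The function $(x+a)/(x+b)$ increases and is less than one. By (21), the single product is at least

$$
\frac{\varepsilon_1+a}{\varepsilon_1+b}\ge\frac{k'}{b^2}\sin^2\frac{\theta_1}2.
$$

The sum $\sum_i\cot^2(\theta_i/2)$ is the linear coefficient of $\Psi_0$, which is at most $L^N$. Hence $M_0\ge L^{-C}$.

**Excited states.** Let $\psi$ be the lowest state of the first sector. Let $\psi'$ be obtained from the lowest state of the second sector by exciting a set $\mathcal A$ of modes with $\varepsilon_j'\in\Sigma'$. Put $\varrho_j(x)=|x-\varepsilon_j'|/(x+\varepsilon_j')$. Reversing the corresponding signs in (7) gives

$$
|\langle\psi|S|\psi'\rangle|=M_0\prod_{j\in\mathcal A}\left[\sqrt{\frac{(b-\varepsilon_j')(\varepsilon_j'+a)}{(b+\varepsilon_j')(\varepsilon_j'-a)}}\ \frac{\prod_i\varrho_j(\varepsilon_i)}{\prod_{i\ne j}\varrho_j(\varepsilon_i')}\right]\exp\Big(-\sum_{\substack{i,j\in\mathcal A\\ i\ne j}}G(\varepsilon_i',\varepsilon_j')\Big).\tag{22}
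$$

The function $\varrho_j$ is less than one and increases away from $\varepsilon_j'$ on both sides. By (21), the ratio of products in the bracket is at least $\varrho_j(\varepsilon_j)\varrho_j(\varepsilon_{j+1})\ge cL^{-2}$. So every bracket is at least $L^{-C}$.

Let $\rho'$ be the restriction of $\rho$ to $\Sigma'$, and put $\mathcal E'=\int x\,d\rho'$. By (19), $\mathcal E'\to\mathcal E$ as $\Sigma'$ increases to $\Sigma$, and

$$
\iint G\,d\rho'\,d\rho'\le\int G\rho\,d\rho'=\mathcal E'.
$$

Choose $\lfloor t\rho'(\Sigma')\rfloor$ points of $\Sigma'$ with $\rho'$-mass $1/t$ between neighbours. Their spacings are of order $1/t$. Move each of them by $O(t^{-3})$ to some $\varepsilon_j'\in\Sigma'$, and let $\mathcal A$ be the resulting set of modes. Then

$$
\sum_{j\in\mathcal A}\varepsilon_j'=t\mathcal E'+O(1),\qquad 
\sum_{\substack{i,j\in\mathcal A\\ i\ne j}}G(\varepsilon_i',\varepsilon_j')\le t^2\mathcal E'+o(t^2).
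$$

The product of the other factors in (22) is at least $e^{-O(t\log t)}$. Finally, by (21),

$$
E_{\psi'}-E_\psi=2rk'+N\sum_i(\varepsilon_i-\varepsilon_i')+2N\sum_{j\in\mathcal A}\varepsilon_j'=2N\mathcal E't+O(1).
$$

This proves Lemma 3. $\square$
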